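\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newenvironment{vf}{\left\{\begin{array}{rcl}}{\end{array}\right.}

\title{A short proof of the fractal classification of nilpotent contact
points in planar slow-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Maesschalck, Huzak, Janssens and Radunovi\'c proved that the sequences
generated by the entry-exit relation near a nilpotent contact point of even
contact order $n$, odd singularity order and finite slow divergence have
Minkowski dimension $\frac{2j+1}{n+2j+1}$, $j\in\mathbb N_0$, or $1$, and that
this number is intrinsic. We give a short proof that uses only calculus. An
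exact formula for the area of a union of rectangles reduces the sequence and
its chirp, in finite and infinite codimension, to one elementary integral. The
same computation shows that the chirp has dimension $2$ in infinite
codimension, as those authors conjectured. It also corrects one clause of
their theorem: in codimension one the chirp is Minkowski degenerate.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

Small limit cycles of a planar slow-fast family are often born at a slow-fast
Hopf point. The basic model is the classical Li\'enard system
\begin{equation}\label{eq-Hopf}
 \begin{vf}
  \dot x&=&y-x^2+x^3h_1(x)\\
  \dot y&=&\epsilon(b-x),
 \end{vf}
\end{equation}
with $h_1$ smooth, $\epsilon\ge0$ small and $b$ close to $0$. Dumortier and
Roussarie \cite{DR} assign codimension $j+1$ to the origin when
$h_1(x)+h_1(-x)$ vanishes to order $2j$, and they study the number of limit
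cycles in terms of $j$. Their definition is tied to the coordinates in
\eqref{eq-Hopf}.
\smallskip

A coordinate-free substitute was found by De Maesschalck, Huzak, Janssens and
Radunovi\'c \cite{DHJR}, for contact points $p$ of any even contact order $n$
and odd singularity order with finite slow divergence. Iteration of the
entry-exit relation \cite{Benoit,DDR} on a section through $p$ produces a
\emph{fractal sequence} $\mathcal S$ tending to $p$. The fast orbits through
its points form the \emph{chirp} $\mathcal C_{\mathcal S}$. The main theorem
of \cite{DHJR} (Theorem 3.2 there, with its normal form version, Theorem 3.1)
says, in outline:
\begin{itemize}
 \item The Minkowski dimension of $\mathcal S$ exists and does not depend on
 the section, the initial point, the coordinates or the metric. It equals
 either $1$ or $\frac{2j+1}{n+2j+1}$ with $j\in\mathbb N_0$.
 \item In the second case $\mathcal S$ and $\mathcal C_{\mathcal S}$ are
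 Minkowski nondegenerate and
 $\dim_B\mathcal C_{\mathcal S}=\frac{n+4j+1}{n+2j+1}$.
\end{itemize}
The number $j+1$ is called the fractal codimension of $p$. Chirps at contact
points of Li\'enard systems had been studied in \cite{HVZZ}. A piecewise
smooth version for Hopf points is given in \cite{HJPR}, and \cite{HRZ} is a
survey.
\smallskip

The proof in \cite{DHJR} first estimates the gaps $y_k-y_{k+1}$ of the
sequence, by a Taylor expansion, a case distinction on the sign of an exponent
and a rescaling argument for $y_k/y_{k+1}\to1$. It then invokes two theorems
of Elezovi\'c, \v Zupanovi\'c and \v Zubrini\'c \cite{EZZ}, one for finite and
one for infinite codimension. The first also supplies the decay rate of $y_k$
in $k$, which is fed into results on geometric chirps from \cite{LRZ}.
\textit{Our proof needs none of these results, and it never determines how
$y_k$ depends on $k$.} It has three steps.
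\begin{enumerate}
 \item The entry-exit relation reads $G(x_{k+1})=G(-x_k)$, where
 $x_k=y_k^{1/n}$ and $|G(x)|$ is comparable to an even power of $x$. The size
 of the gaps follows directly.
 \item In the maximum norm, the $\delta$-neighborhoods of $\mathcal S$ and
 $\mathcal C_{\mathcal S}$ are stacks of rectangles, and one exact formula
 gives both areas.
 \item The resulting sums are, up to bounded factors, Riemann sums of one
 elementary integral.
\end{enumerate}
The gap estimate itself, and the idea of obtaining it by comparing the slow
divergence integral with the integral over one gap, come from \cite{DHJR}.
The formula in the second step is a planar version of the classical expression
$\sum_k\min(\ell_k,2\delta)$ for a subset of the line with gaps $\ell_k$
\cite{LP}. Splitting the integral in the third step corresponds to the
decomposition into nucleus and tail \cite{Tricot}. For neighborhoods of
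one-dimensional orbits expressed through the displacement function, see
\cite{MRZ}.
\smallskip

\textit{One clause of the theorem in \cite{DHJR} is false as stated.} For
$j=0$ the chirp has dimension $1$ and infinite length, so it is Minkowski
degenerate; Section~\ref{sec-example} contains an explicit example. We prove
all the other clauses and replace this one by the sharp estimate
$\delta\log(1/\delta)$ for the area of the $\delta$-neighborhood. The notion
of fractal codimension is not affected. We also obtain
$\dim_B\mathcal C_{\mathcal S}=2$ in infinite codimension, which is
conjectured in \cite[Remark 2]{DHJR}.
\smallskip

Section~\ref{sec-Mink} fixes the terminology on Minkowski dimension. The
results are stated in Section~\ref{sec-statement} and proved in
Section~\ref{sec-proofs}. Section~\ref{sec-appl} contains two applications.

\section{The Minkowski dimension and its invariance}\label{sec-Mink}

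For positive quantities we write $a\simeq b$ if $a/b$ stays between two
positive constants. The constants never depend on the index $k$, the variable
$x$ or the radius $\delta$, and $\delta>0$ is always sufficiently small.

Let $A$ be a nonempty relatively compact subset of a Riemannian surface or of
$\mathbb R^2$. \textit{On $\mathbb R^2$ we use the maximum norm.} Denote by
$A_\delta$ the open $\delta$-neighborhood of $A$ and by $|A_\delta|$ its area.
The lower and upper Minkowski dimensions $\underline{\dim}_BA$ and
$\overline{\dim}_BA$ are the lower and upper limits of
\[
 2-\frac{\log|A_\delta|}{\log\delta},\qquad\delta\to0.
\]
If they agree, their value is $\dim_BA$. The set $A$ is \emph{Minkowski
nondegenerate} if $|A_\delta|\simeq\delta^{2-D}$ for some $D$, and then
$D=\dim_BA$. The following standard fact (compare \cite{Falconer}) shows that
these notions are unchanged if we use the Euclidean norm, another metric or a
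chart.

\begin{lemma}\label{lem-Lip}
If $\Phi:A\to A'$ is a bi-Lipschitz bijection between two such sets, then
$|A_\delta|\simeq|A'_\delta|$.
\end{lemma}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant of $\Phi$ and $\Phi^{-1}$, and let $P$ be
a maximal subset of $A$ with mutual distances at least $\delta$. The open
balls of radius $\delta/(2L)$ centered at the points of $\Phi(P)$ are disjoint
and lie in $A'_\delta$. Those of radius $(L+1)\delta$ cover $A'_\delta$. All
these balls have area $\simeq\delta^2$, so $|A'_\delta|\simeq\delta^2\,\#P$.
Taking $\Phi=\mathrm{id}$ gives $|A_\delta|\simeq\delta^2\,\#P$ as well.
\end{proof}

\section{Setting and statement of results}\label{sec-statement}

The definitions and assumptions in this section are those of \cite{DHJR}; the
general framework is that of \cite{DDR}. Smooth means $C^\infty$. Parameters
other than $\epsilon$ are fixed and omitted, and everything takes place in a
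small neighborhood of the contact point.

\subsection{The result in a normal form}\label{sec-normal}

Consider the smooth system
\begin{equation}\label{eq-normal}
 \begin{vf}
  \dot x&=&y-x^n\\
  \dot y&=&\epsilon\big(g(x,\epsilon)+(y-x^n)h(x,y,\epsilon)\big),
 \end{vf}
\end{equation}
and write
\[
 g(x):=g(x,0)=g_mx^m+x^{m+1}\tilde g(x),\qquad g_m\ne0.
\]
The origin has contact order $n\ge2$ and singularity order $m$.

\medskip\noindent
\textbf{Assumption A} $n$ is even and $m$ is odd.

\smallskip\noindent
\textbf{Assumption B} $m\le2(n-1)$.
\medskip

For $\epsilon=0$, the fast orbit through $(0,y)$, $y>0$, runs horizontally
from $x=-y^{1/n}$ to $x=y^{1/n}$. The slow divergence integral from the start
of the orbit at height $y$ to the end of the orbit at height $\tilde y$ is
\begin{equation}\label{eq-SDI}
 I(y,\tilde y)=G(-y^{1/n})-G(\tilde y^{1/n}),\qquad
 G(x):=\int_0^x\frac{n^2t^{2n-2}}{g(t)}\,dt.
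\end{equation}
The function $G$ is smooth by Assumption B. Fix $y^*>0$ so small that $g$ has
no zero with $0<x^n\le y^*$.

\medskip\noindent
\textbf{Assumption C} $I(y,y)\ne0$ for all $y\in\,]0,y^*[$.
\medskip

For $y_0\in\,]0,y^*[$, exactly one of the recursions $I(y_k,y_{k+1})=0$ and
$I(y_{k+1},y_k)=0$ defines a sequence $(y_k)_{k\ge0}$ that decreases to $0$.
This will be checked in the proof.

\begin{definition}\label{def-sets}
The fractal sequence with initial point $(0,y_0)$ and its chirp are
\[
 \mathcal S=\{(0,y_k)\mid k\ge0\},\qquad
 \mathcal C_{\mathcal S}=\bigcup_{k\ge0}\ ]-y_k^{1/n},y_k^{1/n}[\,\times\{y_k\}.
\]
\end{definition}

A smooth even function either has even order at $0$ or is flat there. Hence
the next definition covers all cases.

\begin{definition}\label{def-j}
Let $2j$, with $j\in\mathbb N_0\cup\{\infty\}$, be the order at $0$ of
$\tilde g(x)+\tilde g(-x)$. The codimension of the contact point of
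\eqref{eq-normal} is $j+1$.
\end{definition}

\begin{theorem}\label{thm-normal}
Let \eqref{eq-normal} satisfy Assumptions A--C, and let $y_0\in\,]0,y^*[$ be
arbitrary.
\begin{enumerate}
 \item If $j<\infty$, then
 \[
  \dim_B\mathcal S=\frac{2j+1}{n+2j+1},\qquad
  \dim_B\mathcal C_{\mathcal S}=\frac{n+4j+1}{n+2j+1},
 \]
 and $\mathcal S$ is Minkowski nondegenerate. The chirp is Minkowski
 nondegenerate for $j\ge1$. For $j=0$ it is degenerate, with
 $|(\mathcal C_{\mathcal S})_\delta|\simeq\delta\log(1/\delta)$.
 \item If $j=\infty$, then $\dim_B\mathcal S=1$ and
 $\dim_B\mathcal C_{\mathcal S}=2$.
\end{enumerate}
\end{theorem}

\subsection{The intrinsic result}\label{sec-intrinsic}

Let $X_\epsilon=X_0+\epsilon Q+O(\epsilon^2)$ be a smooth slow-fast system on
a surface $M$. Locally $X_0=FZ$, where the vector field $Z$ has no zeros and
$dF\ne0$ on the critical curve $\Gamma=\{F=0\}$. The orbits of $Z$ are the
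leaves of the fast foliation. A point $p\in\Gamma$ at which $\Gamma$ is
tangent to the leaf is a (nilpotent) contact point, and the order $n$ of this
contact is its contact order. Its singularity order $m$ is the order at $p$ of
$\Omega(Q,Z)|_\Gamma$, for any area form $\Omega$. We impose Assumptions A and
B on $n$ and $m$.

On $\Gamma\setminus\{p\}$, let $E$ be the nonzero eigenvalue of $DX_0$. The
slow vector field is the projection of $Q$ onto $T\Gamma$ along $Z$. If $s$
denotes its time, the slow divergence integral along an arc of $\Gamma$ is
$\int E\,ds$.

Take a smooth section $\sigma$ through $p$, transverse to the fast foliation.
Let $\sigma_1$ be the half of $\sigma\setminus\{p\}$ whose fast orbits have
both their $\alpha$-limit and their $\omega$-limit on $\Gamma$ near $p$. For
$\tilde p,\bar p\in\sigma_1$, let $I(\tilde p,\bar p)$ be the slow divergence
integral from $\alpha(\tilde p)$ to $\omega(\bar p)$.

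\medskip\noindent
\textbf{Assumption C'} $I(\tilde p,\tilde p)\ne0$ for all
$\tilde p\in\sigma_1$.
\medskip

The fractal sequence $\mathcal S=\{p_k\mid k\ge0\}$ starting at
$p_0\in\sigma_1$ is generated by whichever of the recursions
$I(p_k,p_{k+1})=0$ and $I(p_{k+1},p_k)=0$ converges monotonically to $p$. The
chirp $\mathcal C_{\mathcal S}$ is the union of the fast orbits through the
points $p_k$.

\begin{theorem}\label{thm-main}
Let $p$ be a contact point of $X_\epsilon$ satisfying Assumptions A, B and C'.
There is a unique $j\in\mathbb N_0\cup\{\infty\}$ such that all conclusions of
Theorem~\ref{thm-normal} hold for every section $\sigma$, every initial point
$p_0\in\sigma_1$, and every chart or Riemannian metric. In particular,
$\dim_B\mathcal S$ exists,
\[
 \dim_B\mathcal S\in\Big\{\frac{2j+1}{n+2j+1}\ \Big|\ j\in\mathbb N_0\Big\}
 \cup\{1\},
\]
and $\mathcal S$ is Minkowski nondegenerate if $\dim_B\mathcal S\ne1$. The
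dimensions of $\mathcal S$ and $\mathcal C_{\mathcal S}$ do not depend on any
of the above choices, and for $\dim_B\mathcal S\ne1$ neither does their
nondegeneracy.
\end{theorem}

The number $j+1$ in Theorem~\ref{thm-main} is the fractal codimension of $p$.

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-normal}}\label{sec-proof-normal}

Put $x_k=y_k^{1/n}$ and $\ell_k=y_k-y_{k+1}$.

\medskip\noindent
\textit{Step 1. The gaps.} By Assumptions A and B, $d:=2n-1-m$ is even and
positive. On $[-x_0,x_0]$, the derivative $G'(x)$ is $x^{d-1}$ times a smooth
function without zeros. The function $\Delta(x):=G(x)-G(-x)=-I(x^n,x^n)$ has
no zero in $]0,x_0]$ by Assumption C. Since
\[
 \Delta'(x)=n^2x^{2n-2}\,\frac{g(x)+g(-x)}{g(x)g(-x)}
 =\frac{n^2x^{2n-1+m}}{g(x)g(-x)}\,\big(\tilde g(x)+\tilde g(-x)\big),
\]
the order of $\Delta$ at $0$ is $d+2j+1$.

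Replacing $G(x)$ by $\pm G(\pm x)$ changes $\Delta$ at most by a sign and at
most interchanges the two recursions. So we may assume that
$G'(x)/x^{d-1}>0$ and that $\Delta>0$ on $]0,x_0]$. Then $G(x)\simeq x^d$ for
$0<|x|\le x_0$, and $0<G(-x_k)<G(x_k)$. Hence the equation
\begin{equation}\label{eq-rec}
 G(x_{k+1})=G(-x_k)
\end{equation}
has a unique solution $x_{k+1}\in\,]0,x_k[$, whereas the other recursion,
$G(-x_{k+1})=G(x_k)$, has none there. The limit of $(x_k)$ is a zero of
$\Delta$, so it is $0$.

From \eqref{eq-rec} and $G(x)\simeq x^d$ we get $x_{k+1}\simeq x_k$. Thus
$x\simeq x_k$ on $[x_{k+1},x_k]$, and \eqref{eq-rec} gives
\[
 \Delta(x_k)=\int_{x_{k+1}}^{x_k}G'(x)\,dx
 \simeq x_k^{d-n}\int_{x_{k+1}}^{x_k}nx^{n-1}\,dx=x_k^{d-n}\,\ell_k.
\]
Therefore
\begin{equation}\label{eq-gap}
 \begin{aligned}
 &\ell_k\simeq x_k^{n+q}\ \text{ with } q=2j+1, &&\text{if } j<\infty,\\
 &\ell_k=O(x_k^{n+q})\ \text{ for every } q, &&\text{if } j=\infty.
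 \end{aligned}
\end{equation}

\medskip\noindent
\textit{Step 2. The areas.} Let $A=\mathcal S$ and $w_k=0$, or let
$A=\mathcal C_{\mathcal S}$ and $w_k=x_k$. In both cases $A_\delta$ is the
union of the rectangles
\[
 R_k=\,]-w_k-\delta,w_k+\delta[\,\times\,]y_k-\delta,y_k+\delta[\,,
 \qquad k\ge0.
\]
Each rectangle is lower than its predecessor and no wider. So $R_{k+1}$ adds
to $R_0\cup\dots\cup R_k$ exactly its part below $R_k$, which has height
$\min(\ell_k,2\delta)$. This proves
\begin{equation}\label{eq-exact}
 |A_\delta|=4\delta(w_0+\delta)
 +2\sum_{k\ge0}(w_{k+1}+\delta)\min(\ell_k,2\delta).
\end{equation}
Define
\[
 T_i(\delta)=\sum_{k\ge0}x_k^i\min(\ell_k,\delta),\qquad i=0,1.
\]
For $\delta\le\ell_0$ we have $x_0^i\delta\le T_i(\delta)\le x_0^iy_0$.
Together with $x_{k+1}\simeq x_k$, this turns \eqref{eq-exact} into
\begin{equation}\label{eq-areas}
 |\mathcal S_\delta|\simeq\delta\,T_0(\delta),\qquad
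 |(\mathcal C_{\mathcal S})_\delta|\simeq T_1(\delta).
\end{equation}

\medskip\noindent
\textit{Step 3. The integral.} Let $j<\infty$. By \eqref{eq-gap}, and because
$x\simeq x_k$ on $[x_{k+1},x_k]$,
\begin{align}
 T_i(\delta)
 &=\sum_{k\ge0}\int_{x_{k+1}}^{x_k}
   x_k^i\min\Big(1,\frac{\delta}{\ell_k}\Big)\,nx^{n-1}\,dx\nonumber\\
 &\simeq\int_0^{x_0}x^{n+i-1}\min\Big(1,\frac{\delta}{x^{n+q}}\Big)\,dx.
 \label{eq-int}
\end{align}
Splitting the last integral at $r=\delta^{1/(n+q)}$, we find that it equals
\[
 \frac{r^{n+i}}{n+i}+\delta\int_r^{x_0}x^{i-q-1}\,dx\ \simeq\
 \begin{cases}
  \delta^{\frac{n+i}{n+q}}&\text{if } i<q,\\
  \delta\log(1/\delta)&\text{if } i=q=1.
 \end{cases}
\]
By \eqref{eq-areas}, this is Statement 1, since
$1-\frac{n}{n+q}=\frac{2j+1}{n+2j+1}$ and
$2-\frac{n+1}{n+q}=\frac{n+4j+1}{n+2j+1}$.

If $j=\infty$, then by \eqref{eq-gap} the integral in \eqref{eq-int} is still
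a lower bound for $T_i(\delta)$, up to a constant factor, for every fixed
$q>1$. Hence
\[
 \underline{\dim}_B\,\mathcal S\ge1-\frac{n}{n+q},\qquad
 \underline{\dim}_B\,\mathcal C_{\mathcal S}\ge2-\frac{n+1}{n+q}.
\]
Let $q\to\infty$. The bounds $\overline{\dim}_B\,\mathcal S\le1$ and
$\overline{\dim}_B\,\mathcal C_{\mathcal S}\le2$ hold because $T_0$ and $T_1$
are bounded. This proves Statement 2. \qed

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-proof-main}

We need only the first steps of the usual reduction to normal form
\cite{DDR}. In flow-box coordinates for $Z$ centered at $p$, the leaves are
horizontal and $\Gamma$ is a graph $y=x^n\tilde f(x)$ with $\tilde f(0)\ne0$.
Taking $x|\tilde f(x)|^{1/n}$ and $\pm y$ as new coordinates, we get
$\Gamma=\{y=x^n\}$, and therefore
\[
 X_0=u(x,y)\,(y-x^n)\,\frac{\partial}{\partial x}
\]
with $u$ smooth and nowhere zero. As $n$ is even, we may assume $u>0$ by
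reversing $x$. Put
\begin{equation}\label{eq-g}
 g(x)=\frac{dy(Q)}{u}(x,x^n).
\end{equation}
The function $\Omega(Q,Z)$ is a nowhere zero multiple of $dy(Q)$, so $g$ has
order $m$. Along $\Gamma$ we have $E=-nux^{n-1}$, $dy/ds=ug$ and
$dy=nx^{n-1}dx$, whence
\[
 E\,ds=-\frac{n^2x^{2n-2}}{g(x)}\,dx.
\]
Thus the fast orbits and the slow divergence integral are those of
\eqref{eq-normal} with this $g$, and Assumption C' becomes Assumption C. Let
$j$ be given by Definition~\ref{def-j}. It was constructed without reference
to a section, an initial point or a metric.

Now take any $\sigma$ and $p_0$. The heights $y_k$ of the points $p_k$ form
the sequence of Section~\ref{sec-normal}, and $\mathcal C_{\mathcal S}$ is the
chirp of Definition~\ref{def-sets}. By transversality, $\sigma$ is a smooth
graph over the $y$-axis, so $(0,y_k)\mapsto p_k$ is bi-Lipschitz. Our chart is
also bi-Lipschitz near $p$ with respect to any Riemannian metric and any other
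chart. By Lemma~\ref{lem-Lip}, all conclusions of Theorem~\ref{thm-normal}
carry over, with this same $j$. Finally, $j$ is unique because it is
determined by $\dim_B\mathcal S$. \qed

\section{Applications}\label{sec-appl}

\subsection{A chirp of infinite length}\label{sec-example}

The degeneracy for $j=0$ can be seen without the estimates above. Consider
\[
 \begin{vf}
  \dot x&=&y-x^2\\
  \dot y&=&-\epsilon x(1+x)^3.
 \end{vf}
\]
Here $(n,m)=(2,1)$, $\tilde g(0)=-3$ and so $j=0$. Formula \eqref{eq-SDI}
gives $G(x)=-2x^2/(1+x)^2$, and Assumptions A--C hold. The decreasing
recursion is $G(-x_{k+1})=G(x_k)$, that is, $1/x_{k+1}=1/x_k+2$. Hence
\[
 x_k=\frac{1}{2k+1/x_0}.
\]
For fixed $K$ and small $\delta$, the first $K$ segments of the chirp have
disjoint $\delta$-neighborhoods. Consequently
\[
 \liminf_{\delta\to0}\frac{|(\mathcal C_{\mathcal S})_\delta|}{\delta}
 \ge4\sum_{k<K}x_k,
\]
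and the right-hand side tends to infinity with $K$. So
$\mathcal C_{\mathcal S}$ is not Minkowski nondegenerate in dimension $1$,
contrary to what Theorems 3.1 and 3.2 of \cite{DHJR} assert for $j=0$.

\subsection{Classical Li\'enard systems}\label{sec-Lienard}

For \eqref{eq-Hopf} with $b=0$, the fractal codimension agrees with the
codimension of \cite{DR}. This is \cite[Lemma 3.3]{DHJR}, where it is proved
by Lagrange inversion. Here is a direct argument.

Put $f(x)=x^2-x^3h_1(x)$. Codimension $j+1$ in the sense of \cite{DR} means
that $f(x)-f(-x)$ has order $2j+3$, where $j=\infty$ is allowed. Let $\psi$ be
the local diffeomorphism with $f(\psi(t))=t^2$ and $\psi'(0)=1$. In the
coordinates $(t,y)$, formula \eqref{eq-g} gives $g=-\psi\psi'$. With
$v=\psi(t)$ and $w=-\psi(-t)$ we therefore have
\[
 g(t)+g(-t)=\frac12\,\frac{d}{dt}\big(w^2-v^2\big).
\]
Since $f(-w)=f(v)$, the numbers $v$ and $w$ have the same sign, and
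$f'(x)=2x(1+o(1))$, we also have
\[
 f(w)-f(-w)=f(w)-f(v)=(w^2-v^2)(1+o(1)),\qquad t\to0.
\]
So $w^2-v^2$ has order $2j+3$, and $g(t)+g(-t)=t^2(\tilde g(t)+\tilde g(-t))$
has order $2j+2$. This is Definition~\ref{def-j} with the same $j$.

\begin{remark}
The bounds on the number of limit cycles in \cite[Theorem 3.4]{DHJR} are a
separate application, resting on \cite{DR} and other results on cyclicity. We
do not reprove them. They make no use of the chirp, so the correction above
leaves them unchanged.
\end{remark}

\end{document}
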